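# Complete Families of Smooth Space Curves in Characteristic Zero

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct complete curves in the Hilbert scheme of smooth non-degenerate curves in $\mathbb P^3$. The first examples are due to Benoist and parametrize quintics of genus two. In characteristic zero his families have an elliptic base. He obtained families which do not come from a base of genus at most one only in characteristic $p\equiv\pm1 \pmod 8$. Our first result gives such families, by explicit formulas, in characteristic zero and in every characteristic $p\geq5$. The main point is to trivialize a bundle of rank four by lifting logarithmic vector fields through two Jacobian matrices. Our second result determines the genera of the complex space curves which occur in non-trivial complete families: they are exactly the integers $g\geq 2$.

**Contents**

- §0. Introduction
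- §1. Complete families of space curves
- §2. Families of embeddings of a fixed curve
- §3. A lifting lemma
- §4. Proof of Theorem(I)
- §5. Proof of Theorem(II)
- References

## §0. Introduction

This paper deals with the existence of *complete families of space curves*. By this we mean a family of smooth connected curves in $\mathbb P^3$, none of them contained in a plane, parametrized by a smooth projective curve. A curve moving in $\mathbb P^3$ is expected to become singular in codimension one, so a non-trivial complete family cannot be obtained by a general position argument.

Chang and Ran [CR1], [CR2] studied these families. They showed that the curves in a non-trivial one are neither rational nor elliptic, and that no such family depends effectively on two parameters. The existence problem is recorded in [HM]. The first examples were found by Benoist [B], who proved the following.

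1. There is no non-trivial complete family over $\mathbb P^1$.
2. There is a non-trivial complete family over every elliptic curve.
3. In characteristic $p\equiv\pm1\pmod 8$, there is a complete family which does not come by base change from a curve of genus $\leq1$.

The curves in his examples have genus $2$ and degree $5$. This leaves two problems in characteristic zero. The first is whether (3) holds there, that is, whether the Hilbert scheme of smooth non-degenerate space curves contains a complete curve of general type. The second is which genera can occur for the fibers. We answer both.

**Theorem(0-1).** *Over $\mathbb C$ the following hold.*

(1) *There is a complete family of space curves which does not come by base change from a curve of genus $\leq 1$.*

(2) *A non-trivial complete family of space curves of genus $g$ exists if and only if $g\geq2$.*

The "only if" part of (2) is the result of Chang and Ran quoted above. The rest follows from Theorems (I) and (II), which are stated in §1 and proved in §2 through §5.

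For (1) we begin with a reduction due to Benoist. One fixes a curve $C$ of genus $2$ and moves a line bundle of degree $5$ on it. The spaces of sections form a vector bundle $V$ of rank $4$ on the base. One gets a complete family as soon as $V$ becomes a sum of four copies of a line bundle on some finite cover. Over a finite field, strong semistability of $V$ is enough for this, by the theorem of Lange and Stuhler [LS]. Over $\mathbb C$, stability is not enough, since the associated projective unitary representation must have finite image.

We take $C$ with an automorphism $\sigma$ of order $3$ and use the line bundles $K_C+p+2\sigma(p)$ for $p\in C$. Then $V$ is a modification of a trivial bundle at the six Weierstrass points, and the six directions of modification lie three by three in two complementary planes. This allows us to write down the required trivialization.

For (2) we translate a cyclic cover of an elliptic curve along an elliptic quartic scroll.

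In each of our families the fibers are isomorphic as abstract curves, and it is the polarization that varies. Benoist also asks whether there is a complete family of space curves with non-constant moduli. As he observes, such a family cannot come from a base of genus $\leq1$, so that Theorem(0-1)(1) is a necessary condition for its existence over $\mathbb C$. We do not settle that further question.

## §1. Complete families of space curves

We fix an algebraically closed field $k$. A *curve* is a smooth connected projective curve over $k$.

**Definition(1-1).** A **complete family of space curves** over a curve $B$ is a closed subscheme $\mathcal X\subset B\times\mathbb P^3$, smooth over $B$, whose fibers are curves not contained in a plane. Let
$$h:B\longrightarrow \operatorname{Hilb}(\mathbb P^3)$$
be its classifying morphism. The family is **non-trivial** if $h$ is not constant. In that case $\gamma(\mathcal X)$ denotes the geometric genus of $h(B)$.

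A non-trivial family comes by base change from a curve of genus $\leq1$ if and only if $\gamma(\mathcal X)\leq1$. The number $\gamma(\mathcal X)$ is unchanged when $B$ is replaced by a finite cover.

The first theorem concerns the base.

**Theorem(I).** *Assume $\operatorname{char}k\neq2,3$. Let $a,b\in k^*$ be distinct and let $\omega$ be a primitive cube root of unity. Let $C$ be the curve of genus $2$ defined by*
$$y^2=(x^3-a)(x^3-b),$$
*and put $\sigma(x,y)=(\omega x,y)$. There exist a curve $B$ of genus $33$, a morphism $q:B\to C$ of degree $32$, and a complete family of space curves $\mathcal X$ over $B$ with the following properties.*

(1) *The fiber over $\beta\in B$ is $C$ embedded by the complete linear system $|K_C+p+2\sigma(p)|$, where $p=q(\beta)$.*

(2) *The family is non-trivial and $\gamma(\mathcal X)\geq2$.*

The second theorem concerns the fibers.

**Theorem(II).** *Let $g\geq2$ be an integer invertible in $k$ and let $E$ be an elliptic curve. There is a non-trivial complete family of space curves of genus $g$ and degree $2g+1$ over $E$.*

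*Remark(1-1).* The curves in Theorem(I) are linearly normal. Those in Theorem(II) satisfy $h^0(\mathcal O(1))=g+2$, so they are not linearly normal for $g\geq3$.

## §2. Families of embeddings of a fixed curve

Let $B$ and $C$ be curves, with $C$ of genus $\geq2$. We consider a morphism $\Phi:B\times C\to\mathbb P^3$ satisfying the condition
$$\Phi_\beta=\Phi|_{\{\beta\}\times C}\ \text{ is a closed immersion with non-degenerate image, for every }\beta\in B.\tag{2-1}$$
The morphism $(\mathrm{pr}_1,\Phi):B\times C\to B\times\mathbb P^3$ is then proper, injective and unramified, hence a closed immersion. Its image $\mathcal X$ is a complete family of space curves over $B$. If $d$ is the degree of the fibers, we have the morphism
$$\kappa:B\longrightarrow\operatorname{Pic}^d(C),\qquad \beta\longmapsto\Phi_\beta^*\mathcal O(1).$$

**Definition(2-1).** We denote by $A_\Phi\subset\operatorname{Pic}^0(C)$ the abelian subvariety generated by the differences $\kappa(\beta)-\kappa(\beta')$ for $\beta,\beta'\in B$.

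**Lemma(2-1).**

(1) *If $\dim A_\Phi\geq1$, then $\mathcal X$ is non-trivial.*

(2) *If $\dim A_\Phi\geq2$, then $\gamma(\mathcal X)\geq2$.*

*Proof.* Let $B_0$ be the normalization of $h(B)$, which is a point or a curve. Let $\mathcal X_0\to B_0$ be the pull-back of the universal family. Then $\mathcal X$ is the base change of $\mathcal X_0$ by a surjection $B\to B_0$. Hence $\mathcal X_0$ is smooth over $B_0$, and its closed fibers are isomorphic to $C$.

By [DM, Th.(1.11)], the scheme of isomorphisms between two families of smooth curves of genus $\geq2$ is finite and unramified over the base. We apply this to
$$I=\operatorname{Isom}_{B_0}(B_0\times C,\ \mathcal X_0).$$
Every closed fiber of $I\to B_0$ consists of $\#\operatorname{Aut}(C)$ reduced points. Since $B_0$ is reduced, $I\to B_0$ is flat, and hence étale.

The given isomorphism $B\times C\simeq\mathcal X$ defines a morphism $B\to I$. Let $B_1$ be the connected component of $I$ containing its image. Pulling back $\mathcal O(1)$ by the universal isomorphism gives a morphism $B_1\to\operatorname{Pic}^d(C)$ through which $\kappa$ factors.

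If $\mathcal X$ is trivial, then $B_1$ is a point and $A_\Phi=0$. If $\gamma(\mathcal X)\leq1$, then $B_1$ is an étale cover of a curve of genus $\leq1$, so it has genus $\leq1$. As $A_\Phi$ lies in the image of the Jacobian of $B_1$, we get $\dim A_\Phi\leq1$. ∎

## §3. A lifting lemma

In this section $\operatorname{char}k\neq2,3$. We fix $e\in k^*$ and denote its cube roots by $e_1,e_2,e_3$.

**Lemma(3-1).** *There exist quartic forms $F_0,F_1$ and quadratic forms $z_1,z_2,z_3$ in two variables $m=(m_0,m_1)$ with the following properties.*

(1) *$F_1-e_jF_0=z_j^2$ for $j=1,2,3$.*

(2) *The sextic $z_1z_2z_3$ has six distinct zeros on $\mathbb P^1$.*

(3) *The determinant of the Jacobian matrix $DF=(\partial F_i/\partial m_l)_{i,l}$ is a non-zero constant multiple of $z_1z_2z_3$.*

*In particular $F_0$ and $F_1$ have no common zero on $\mathbb P^1$, and*
$$F_1^3-eF_0^3=(z_1z_2z_3)^2.\tag{3-1}$$

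*Proof.* We have $(m_0^2+m_1^2)^2-(m_0^2-m_1^2)^2-4(m_0m_1)^2=0$. We may therefore choose non-zero multiples $z_1,z_2,z_3$ of
$$m_0^2+m_1^2,\qquad m_0^2-m_1^2,\qquad m_0m_1$$
respectively, such that $\sum e_jz_j^2=0$. They satisfy (2).

Define $F_0,F_1$ by the equations (1) for $j=1,2$. Since $\sum e_j=\sum e_j^2=0$, we have $\sum e_j(F_1-e_jF_0)=0$. This gives the equation for $j=3$.

Up to a non-zero constant, $\det DF$ is the Jacobian determinant of $(z_1^2,z_2^2)$. This equals $4z_1z_2$ times the Jacobian determinant of $(z_1,z_2)$, which is a non-zero multiple of $m_0m_1$. This proves (3). ∎

Thus $F=(F_0,F_1):\mathbb A^2\to\mathbb A^2$ is a finite map branched along three lines. The next lemma says that a vector field tangent to these lines lifts through $F$. This principle is classical for quotients by reflection groups (cf. [A], [S]). We prove the form that we need, with coefficients in a line bundle.

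**Lemma(3-2).** *Let $Y$ be a smooth variety and let $\mathcal L,\mathcal M$ be line bundles on $Y$. Let $m_0,m_1$ be sections of $\mathcal M$ without common zero, defining a non-constant morphism $Y\to\mathbb P^1$. Let $v_0,v_1\in H^0(Y,\mathcal L)$, and assume that*
$$v_1-e_jv_0\ \text{ is divisible by }\ z_j(m)\qquad(j=1,2,3).$$
*Then there exist $X_0,X_1\in H^0(Y,\mathcal L\otimes\mathcal M^{-3})$ such that*
$$DF(m)\begin{pmatrix}X_0\\X_1\end{pmatrix}=\begin{pmatrix}v_0\\v_1\end{pmatrix}.\tag{3-2}$$

*Proof.* By Lem.(3-1)(3), the system (3-2) has a unique solution in rational sections. This solution is regular outside the three pairwise disjoint divisors $z_j(m)=0$.

Fix $j$, and subtract $e_j$ times the first equation from the second. By Lem.(3-1)(1), the second equation becomes
$$2z_j(m)\Big(\frac{\partial z_j}{\partial m_0}(m)X_0+\frac{\partial z_j}{\partial m_1}(m)X_1\Big)=v_1-e_jv_0 .$$
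By assumption we may divide both sides by $z_j(m)$. The resulting system has regular coefficients and a regular right hand side. Its determinant is a non-zero constant multiple of $\prod_{i\neq j}z_i(m)$, which vanishes nowhere on the divisor $z_j(m)=0$. Hence the solution is regular along this divisor too. ∎

## §4. Proof of Theorem(I)

Put $u=y/(x^3-a)$. Using homogeneous coordinates with $x=x_1/x_0$ and $u=u_1/u_0$, we identify $C$ with the smooth curve
$$u_1^2(x_1^3-ax_0^3)=u_0^2(x_1^3-bx_0^3)\quad\text{ in }\ \mathbb P^1\times\mathbb P^1.\tag{4-1}$$
We have $\sigma(x,u)=(\omega x,u)$, and the hyperelliptic involution is $\iota(x,u)=(x,-u)$. The projections $x$ and $u$ are the quotient maps by $\iota$ and by $\sigma$ respectively. The coordinates $x_0,x_1$ form a basis of $H^0(C,K_C)$.

Let $a_j$ and $b_j$ ($j=1,2,3$) be the cube roots of $a$ and $b$. In the coordinates $(x,u)$, the Weierstrass points are
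$$P_j=(b_j,0)\quad\text{ and }\quad P'_j=(a_j,\infty).$$
The divisors of $u_1$ and $u_0$ on $C$ are $P_1+P_2+P_3$ and $P'_1+P'_2+P'_3$ respectively.

We regard $C\times C$ as a family over its first factor. On the first factor we write $\xi=(\xi_0:\xi_1)$ and $t=(t_0:t_1)$ in place of $x$ and $u$, and we keep $x,u$ for the second factor. For $\rho\in\operatorname{Aut}(C)$, let $\Gamma_\rho=\{(p,\rho(p))\}$ be its graph. Consider the two sections
$$\begin{aligned}
f_1&=(u_1t_0-u_0t_1)(x_1\xi_0-\omega x_0\xi_1),\\
f_2&=(u_1t_0+u_0t_1)(x_1\xi_0-\omega^2x_0\xi_1)
\end{aligned}\tag{4-2}$$
of one and the same line bundle on $C\times C$. Since $x$ and $u$ are Galois covers, we have
$$\begin{aligned}
\operatorname{div}f_1&=(\Gamma_1+\Gamma_\sigma+\Gamma_{\sigma^2})+(\Gamma_\sigma+\Gamma_{\iota\sigma}),\\
\operatorname{div}f_2&=(\Gamma_\iota+\Gamma_{\iota\sigma}+\Gamma_{\iota\sigma^2})+(\Gamma_{\sigma^2}+\Gamma_{\iota\sigma^2}).
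\end{aligned}$$
Divide both by the same equation of their common part $\Gamma_{\sigma^2}+\Gamma_{\iota\sigma}$. We obtain two sections $s_1,s_2$ of $\mathcal O(D)$, where $D=\Gamma_1+2\Gamma_\sigma$, with
$$\operatorname{div}s_1=\Gamma_1+2\Gamma_\sigma,\qquad \operatorname{div}s_2=\Gamma_\iota+2\Gamma_{\iota\sigma^2}.\tag{4-3}$$

We put
$$\mathcal L=\mathrm{pr}_2^*K_C\otimes\mathcal O(D)\quad\text{ and }\quad V=\mathrm{pr}_{1*}\mathcal L .$$
The restriction of $\mathcal L$ to $\{p\}\times C$ is $L_p=K_C(p+2\sigma(p))$. It has degree $5$, so it is very ample with $h^0=4$ and $h^1=0$. Hence $V$ is locally free of rank $4$ and its formation commutes with base change.

**Lemma(4-1).** *We have $\deg V=6$.*

*Proof.* Each graph satisfies $\Gamma_\rho^2=-2$ and $\Gamma_\rho\cdot\mathrm{pr}_2^*K_C=2$. The automorphism $\sigma$ has four fixed points, lying over $x=0$ and $x=\infty$. Its order is invertible in $k$, so $\Gamma_1$ and $\Gamma_\sigma$ meet transversally and $\Gamma_1\cdot\Gamma_\sigma=4$. Therefore
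$$D^2=-2-8+16=6,\qquad D\cdot \mathrm{pr}_2^*K_C=6 .$$
The Grothendieck–Riemann–Roch formula for the product family gives
$$\deg V=\tfrac12\,\mathcal L\cdot(\mathcal L-\mathrm{pr}_2^*K_C)=\tfrac12\,(D^2+D\cdot \mathrm{pr}_2^*K_C)=6 .\qquad∎$$

We define four sections of $\mathcal L$ by
$$\begin{aligned}
v_0&=x_0(\omega^2s_1-\omega s_2),&\qquad v_1&=x_1(s_1-s_2),\\
v'_0&=x_0(\omega^2s_1+\omega s_2),&\qquad v'_1&=x_1(s_1+s_2).
\end{aligned}\tag{4-4}$$

**Lemma(4-2).**

(1) *If $p$ is not a Weierstrass point, the restrictions of $v_0,v_1,v'_0,v'_1$ form a basis of $H^0(C,L_p)$.*

(2) *For $j=1,2,3$, the section $v_1-b_jv_0$ vanishes on $\{P_j\}\times C$, and the section $v'_1-a_jv'_0$ vanishes on $\{P'_j\}\times C$.*

*Proof.* The sections (4-4) span the same space as the four products $x_is_l$. Suppose that their restrictions to $\{p\}\times C$ are dependent. Then $s_1/s_2$ restricts to a quotient of two linear forms in $x_0,x_1$, which is a function of degree $\leq2$ on $C$.

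On the other hand, by (4-3) its divisor is
$$\big(p+2\sigma(p)\big)-\big(\iota(p)+2\iota\sigma^2(p)\big).$$
The function $u$ takes the value $u(p)$ on the first part and $-u(p)$ on the second. Since $u(p)\neq0,\infty$, the two parts are disjoint, and the degree is $3$. This contradiction proves (1).

For (2) we write
$$\begin{aligned}
v_1-b_jv_0&=(x_1-\omega^2b_jx_0)\,s_1-(x_1-\omega b_jx_0)\,s_2,\\
v'_1-a_jv'_0&=(x_1-\omega^2a_jx_0)\,s_1+(x_1-\omega a_jx_0)\,s_2 .
\end{aligned}$$
The divisor $\Gamma_{\sigma^2}+\Gamma_{\iota\sigma}$ contains no fiber of $\mathrm{pr}_1$. So it suffices to check the vanishing with $f_1,f_2$ in place of $s_1,s_2$.

At $P_j$ we have $\xi=(1:b_j)$ and $t=(1:0)$. Then (4-2) gives
$$f_1=u_1(x_1-\omega b_jx_0),\qquad f_2=u_1(x_1-\omega^2b_jx_0).$$
At $P'_j$ we have $\xi=(1:a_j)$ and $t=(0:1)$. Then (4-2) gives
$$f_1=-u_0(x_1-\omega a_jx_0),\qquad f_2=u_0(x_1-\omega^2a_jx_0).$$
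Both assertions follow by substitution. ∎

Next we construct the base. Apply Lem.(3-1) with $e=b$ to get forms $F_0,F_1,z_1,z_2,z_3$ in the variables $m=(m_0,m_1)$. Apply it with $e=a$ to get forms $G_0,G_1,z'_1,z'_2,z'_3$ in the variables $n=(n_0,n_1)$. In a projective space with coordinates $(m_0:m_1:n_0:n_1)$ we define
$$B:\quad F_0(m)=G_0(n),\qquad F_1(m)=G_1(n).\tag{4-5}$$

**Lemma(4-3).**

(1) *$B$ is a smooth connected curve of degree $16$ and genus $33$. On $B$ we have $m\neq0$ and $n\neq0$ everywhere.*

(2) *The formulas*
$$\xi=\big(F_0(m):F_1(m)\big),\qquad t=\big(z'_1z'_2z'_3(n):z_1z_2z_3(m)\big)$$
*define a morphism $q:B\to C$ of degree $32$.*

(3) *We have $q^*P_j=\operatorname{div}z_j(m)$ and $q^*P'_j=\operatorname{div}z'_j(n)$.*

*Proof.* The maps $F$ and $G$ vanish only at the origin. So on $B$ the conditions $m=0$ and $n=0$ are equivalent, and neither can hold.

By Lem.(3-1), $z_j(m)$ vanishes exactly where $\xi=(1:b_j)$, and $z'_j(n)$ vanishes exactly where $\xi=(1:a_j)$. As $a\neq b$, the sextics $z_1z_2z_3(m)$ and $z'_1z'_2z'_3(n)$ have no common zero on $B$. Hence at each point of $B$ at least one of $DF(m)$ and $DG(n)$ is invertible. Thus $B$ is a smooth complete intersection of two quartics, which proves (1).

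By (3-1), the given expressions satisfy $t_1^2=\xi_1^3-b\xi_0^3$ and $t_0^2=\xi_1^3-a\xi_0^3$. So $(\xi,t)$ satisfies (4-1), and $q$ is a morphism to $C$. Since $q^*K_C=\mathcal O_B(4)$ has degree $64$, the degree of $q$ is $32$. This proves (2).

Finally, $q^*(P_1+P_2+P_3)$ is the divisor of $z_1z_2z_3(m)$. Separating its points according to the value of $\xi$ gives the first formula in (3). The second is obtained in the same way. ∎

Now we finish the proof of Theorem(I). Let $\mathcal L_B$ be the pull-back of $\mathcal L$ to $B\times C$ by $q\times\mathrm{id}$. We keep the notation $v_i,v'_i$ for the pulled back sections.

By Lem.(4-2)(2) and Lem.(4-3)(3), $v_1-b_jv_0$ is divisible by $z_j(m)$, and $v'_1-a_jv'_0$ is divisible by $z'_j(n)$. We apply Lem.(3-2) twice, with $\mathcal M=\mathrm{pr}_1^*\mathcal O_B(1)$. It shows that
$$\begin{pmatrix}X_0\\X_1\end{pmatrix}=DF(m)^{-1}\begin{pmatrix}v_0\\v_1\end{pmatrix},\qquad
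\begin{pmatrix}X_2\\X_3\end{pmatrix}=DG(n)^{-1}\begin{pmatrix}v'_0\\v'_1\end{pmatrix}\tag{4-6}$$
are regular sections of $\mathcal L_B\otimes\mathrm{pr}_1^*\mathcal O_B(-3)$. They define a homomorphism of vector bundles of rank four
$$\mathcal O_B(3)^{\oplus4}\longrightarrow \mathrm{pr}_{1*}\mathcal L_B=q^*V.\tag{4-7}$$

By Lem.(4-2)(1), this is an isomorphism at a general point of $B$. The source has degree $4\cdot3\cdot16=192$. By Lem.(4-1), the target has degree $32\cdot6=192$. So the determinant of (4-7) is a non-zero section of a line bundle of degree zero, and (4-7) is an isomorphism everywhere.

It follows that for every $\beta\in B$ the sections $X_0,\dots,X_3$ restrict to a basis of $H^0(C,L_{q(\beta)})$. Since $L_{q(\beta)}$ is very ample,
$$\Phi=(X_0:X_1:X_2:X_3):B\times C\longrightarrow\mathbb P^3$$
is a morphism satisfying (2-1). This proves Theorem(I)(1).

Since $q$ is surjective, $A_\Phi$ is the image of the endomorphism $1+2\sigma_*$ of $\operatorname{Pic}^0(C)$. The divisors $p+\sigma(p)+\sigma^2(p)$ are the fibers of $u$, so $1+\sigma_*+\sigma_*^2=0$. Hence
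$$(1+2\sigma_*)^2=-3 .$$
Thus $1+2\sigma_*$ is an isogeny and $\dim A_\Phi=2$. Theorem(I)(2) follows from Lem.(2-1). ∎

## §5. Proof of Theorem(II)

Choose a torsion point $\eta\in E$ with $g\eta\neq0$, and let $\nu$ be its order. By Abel's theorem there is a rational function $f$ on $E$ with
$$\operatorname{div}f=[-g\eta]-[0]+g\big([\eta]-[0]\big).$$
Let $\pi:C\to E$ be the cyclic cover of degree $g$ defined by $w^g=f$. A root of unity $\zeta\in\mu_g$ acts on $C$ by $w\mapsto\zeta w$.

The cover is totally ramified at two points $Q$ and $Q'$, lying over $0$ and $-g\eta$ respectively, and it is étale elsewhere. By the Hurwitz formula, $C$ has genus $g$. Moreover
$$\operatorname{div}w=Q'-Q+\pi^*\big([\eta]-[0]\big).\tag{5-1}$$

Put $N=\mathcal O_E(2[0])$ and $N'=\mathcal O_E([0]+[\eta])$. Choose bases $(y_0,y_1)$ of $H^0(E,N)$ and $(y'_0,y'_1)$ of $H^0(E,N')$. Let $\psi,\psi':E\to\mathbb P^1$ be the corresponding double covers. Then
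$$(\psi,\psi'):E\longrightarrow\mathbb P^1\times\mathbb P^1\ \text{ is a closed immersion.}\tag{5-2}$$
Indeed, a subscheme of length two contracted by both maps would belong to both $|N|$ and $|N'|$, whereas $N\not\simeq N'$.

We define
$$\tau:E\times C\longrightarrow E,\qquad \tau(s,c)=\nu s+\pi(c).$$

**Lemma(5-1).** *There is an isomorphism of line bundles on $E\times C$*
$$\tau^*N\otimes\mathcal O(E\times Q)\ \simeq\ \tau^*N'\otimes\mathcal O(E\times Q').$$
*Let $\delta,\delta'$ be the canonical sections of $\mathcal O(E\times Q)$ and $\mathcal O(E\times Q')$. Under this isomorphism, the four sections*
$$X_0=\delta\cdot\tau^*y_0,\quad X_1=\delta\cdot\tau^*y_1,\quad X_2=\delta'\cdot\tau^*y'_0,\quad X_3=\delta'\cdot\tau^*y'_1$$
*define a morphism $\Phi:E\times C\to\mathbb P^3$, and*
$$\Phi(s,\zeta c)=\operatorname{diag}(1,1,\zeta,\zeta)\cdot\Phi(s,c)\qquad(\zeta\in\mu_g).\tag{5-3}$$

*Proof.* Write $\tau=\bar\tau\circ(\mathrm{id}\times\pi)$, where $\bar\tau:E\times E\to E$ is given by $\bar\tau(s,z)=\nu s+z$. The line bundle $P=N'\otimes N^{-1}=\mathcal O_E([\eta]-[0])$ has degree zero and order $\nu$. Hence
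$$\bar\tau^*P\simeq\mathrm{pr}_1^*P^{\nu}\otimes\mathrm{pr}_2^*P\simeq\mathrm{pr}_2^*P .$$
So there is a rational function $r$ on $E\times E$ with
$$\operatorname{div}r=\bar\tau^*(\operatorname{div}y'_0-\operatorname{div}y_0)-\mathrm{pr}_2^*\big([\eta]-[0]\big).$$

By (5-1), the function $wr$ on $E\times C$ has divisor $\operatorname{div}X_2-\operatorname{div}X_0$. This gives the isomorphism, which we normalize so that $X_2/X_0=wr$. The functions $r$, $X_1/X_0$ and $X_3/X_2$ come from $E\times E$ and are invariant under $\mu_g$. This yields (5-3).

The scheme of common zeros of $X_0,X_1$ is $E\times Q$, and that of $X_2,X_3$ is $E\times Q'$. These are disjoint, so $\Phi$ is a morphism. ∎

**Lemma(5-2).** *The morphism $\Phi$ satisfies (2-1).*

*Proof.* Fix $s\in E$ and put $\tau_s=\tau|_{\{s\}\times C}$. To prove that $\Phi_s$ is a closed immersion, we show that no subscheme $Z\subset C$ of length two is contracted to a point.

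Consider the skew lines
$$\ell=\{X_0=X_1=0\}\quad\text{ and }\quad\ell'=\{X_2=X_3=0\}.$$
Their scheme-theoretic inverse images under $\Phi_s$ are the reduced points $Q$ and $Q'$. So a contracted $Z$ is disjoint from $\{Q,Q'\}$.

Outside these two points, the composite of $\Phi_s$ with the projection
$$\mathbb P^3\setminus(\ell\cup\ell')\longrightarrow\mathbb P^1\times\mathbb P^1,\qquad X\longmapsto\big((X_0:X_1),(X_2:X_3)\big)$$
is $(\psi,\psi')\circ\tau_s$. By (5-2), $Z$ lies in a fiber of $\tau_s$, which is a fiber of $\pi$. Since $\pi$ is étale there, $Z=\{c,\zeta c\}$ with $\zeta\neq1$. But $\operatorname{diag}(1,1,\zeta,\zeta)$ has no fixed point outside $\ell\cup\ell'$. So (5-3) gives $\Phi_s(c)\neq\Phi_s(\zeta c)$, a contradiction.

It remains to show that $\Phi_s(C)$ is non-degenerate. By (5-3), the space of linear forms vanishing on $\Phi_s(C)$ is stable under $\mu_g$. Since $g\geq2$, it is spanned by forms in $X_0,X_1$ and forms in $X_2,X_3$. No non-zero form of either kind vanishes on the curve, because $\psi\circ\tau_s$ and $\psi'\circ\tau_s$ are surjective. ∎

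By Lem.(5-2) we obtain a complete family of space curves of genus $g$ over $E$. Writing $T_z$ for the translation by $z\in E$, we have
$$\kappa(s)=\pi^*T_{\nu s}^*N\otimes\mathcal O_C(Q),$$
which has degree $2g+1$. The map $s\mapsto T_{\nu s}^*N$ has finite fibers, and the kernel of $\pi^*$ on $\operatorname{Pic}^0(E)$ is killed by $g$. Hence $\kappa$ is not constant, and the family is non-trivial by Lem.(2-1)(1). This proves Theorem(II). ∎

*Remark(5-1).* All the curves $\Phi_s(C)$ lie on one surface, the union of the lines joining $\ell$ to $\ell'$ that are parametrized by the curve (5-2). This is the classical elliptic quartic scroll, with double lines $\ell$ and $\ell'$. Each curve of the family meets each double line in a single reduced point, which is why the double locus of the scroll never produces a singular point on the curve.

## References

[A] V. I. Arnold, *Wave front evolution and equivariant Morse lemma*, Comm. Pure Appl. Math. **29** (1976), 557–582.

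[B] O. Benoist, *Complete families of smooth space curves and strong semistability*, arXiv:1311.5346.

[CR1] M.-C. Chang and Z. Ran, *Closed families of smooth space curves*, Duke Math. J. **52** (1985), 707–713.

[CR2] M.-C. Chang and Z. Ran, *Dimension of families of space curves*, Compositio Math. **90** (1994), 53–57.

[DM] P. Deligne and D. Mumford, *The irreducibility of the space of curves of given genus*, Publ. Math. IHES **36** (1969), 75–109.

[HM] J. Harris and I. Morrison, *Moduli of Curves*, Graduate Texts in Math. **187**, Springer, 1998.

[LS] H. Lange and U. Stuhler, *Vektorbündel auf Kurven und Darstellungen der algebraischen Fundamentalgruppe*, Math. Z. **156** (1977), 73–83.

[S] K. Saito, *Theory of logarithmic differential forms and logarithmic vector fields*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. **27** (1980), 265–291.
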